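\documentclass[11pt]{amsart}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{example}{Example}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\def \R {\mathbf{R}}
\def \Q {\mathbf{Q}}
\def \Z {\mathbf{Z}}
\def \C {\mathbf{C}}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\baselineskip.525cm
\title{Signatures and $3$-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
This note gives a short topological proof of Ruberman's restriction on the
fundamental groups of closed orientable $3$-manifolds~\cite{ruberman}. His
theorem concerns two covers of such a manifold which come from almost-conjugate
subgroups of a finite group. It says that the numbers of $2$-primary summands
in their first homology groups have the same parity. The original proof, which
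is the only one I know of in the literature, is analytic. It combines Sunada's
isospectrality theorem~\cite{sunada} with a congruence between the $\eta$- and
Chern--Simons invariants~\cite[Proposition 4.19]{aps:II}, which rests in turn on
the index theorem for manifolds with boundary~\cite{aps:I}. We will need none
of these. Some multiple of the regular cover bounds a free action on a
$4$-manifold, and the theorem follows by averaging characters on the second
cohomology of that manifold.

The ingredients are classical, and the closest earlier work is that of Kirby
and Melvin on framings~\cite{kirby-melvin}. Lemma~\ref{parity}, which we prove
from scratch, is the mod $2$ part of their Theorem 2.6, and is the topological
counterpart of the congruence just mentioned. The device of bounding a
multiple of a free action is found in~\cite[\S7]{atiyah-singer}, and is applied
to framed covers in~\cite[Appendix B]{kirby-melvin}. The averaging is a
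finite-dimensional form of Sunada's argument, and the plan of comparing two
invariants under coverings is Ruberman's. Our observation is that these pieces
suffice, so that the analysis can be dropped altogether.

\section{An invariant of a framing, and the obstruction}
We begin with the two notions which appear in the theorem.
\begin{defn}\label{almost}
Subgroups $H$ and $K$ of a finite group $G$ are {\sl almost-conjugate} if
$|C\cap H|=|C\cap K|$ for every conjugacy class $C$ of $G$, or equivalently if
the representations $\C[G/H]$ and $\C[G/K]$ are isomorphic.

If $\pi$ is a finitely generated group, write the $2$-primary torsion of
$H_1(\pi)$ as a sum of nonzero cyclic groups, and let $S(\pi)\in\Z_2$ be the
parity of the number of terms. For a connected manifold $N$, put
$S(N)=S(\pi_1(N))$.
\end{defn}

We work with smooth manifolds, which is no restriction in dimension $3$, and
write $\sigma$ for the signature. Apart from the basic properties of
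characteristic classes, we use the following textbook facts.
\begin{enumerate}
\item[(a)] A closed oriented $3$-manifold has a {\sl framing}, that is, a
trivialization of its tangent bundle~\cite[p.~46]{kirby}.
\item[(b)] A closed connected oriented $3$-manifold $N$ bounds a manifold $V$
obtained by attaching $2$-handles to the $4$-ball. The intersection matrix of
$V$ is a presentation matrix for $H_1(N)$~\cite[\S5.3]{gompf-stipsicz}.
\item[(c)] A closed oriented $4$-manifold $Z$ has Pontryagin number
$p_1[Z]=3\sigma(Z)$ \cite[\S19]{milnor-stasheff}. Signatures add when two
compact oriented $4$-manifolds are glued along their whole
boundaries~\cite[Chapter II]{kirby}.
\item[(d)] For a finite group $G$, the oriented bordism group $\Omega_3(BG)$ is
finite. Indeed, it equals $H_3(G;\Z)$, since
$\Omega_1=\Omega_2=\Omega_3=0$~\cite{conner-floyd}.
\end{enumerate}

Let $V$ be a compact oriented $4$-manifold with framed boundary $N$; neither
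needs to be connected. The framing and the normal vector trivialize $TV$ along
$N$, so $TV$ descends to a bundle $\xi_V$ over the quotient space $V/N$. Set
$$
p(V)=\langle p_1(\xi_V),[V,N]\rangle\in\Z.
$$
If $\widetilde V\to V$ is a $d$-fold covering, with the lifted orientation and
boundary framing, then $\xi_{\widetilde V}$ is the pullback of $\xi_V$, and so
\begin{equation}\label{mult}
p(\widetilde V)=d\,p(V).
\end{equation}

\begin{defn}[cf.~\cite{atiyah,kirby-melvin}]
The {\sl Hirzebruch defect} of the framed manifold $N=\partial V$ is the integer
$h(N)=p(V)-3\sigma(V)$.
\end{defn}
To see that the choice of $V$ is immaterial, take another choice $V'$ and form
$Z=V\cup_N(-V')$. The bundle $TZ$ descends to $Z/N=V/N\vee V'/N$, where it
restricts to $\xi_V$ and $\xi_{V'}$. Hence, by (c),
$$
p(V)-p(V')=p_1[Z]=3\sigma(V)-3\sigma(V').
$$
It follows also that $h$ is additive under disjoint union.

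\begin{lemma}\label{parity}
If $N$ is a closed, connected, oriented and framed $3$-manifold, then
$h(N)\equiv S(N)\pmod 2$.
\end{lemma}
\begin{proof}
Take $V$ as in (b), and let $r_0$ and $r_2$ be the ranks of its intersection
matrix over $\Q$ and over $\Z_2$. The $2$-primary summands of $H_1(N)$
correspond to the nonzero even entries in the Smith normal form of this matrix,
so there are $r_0-r_2$ of them. Since $\sigma(V)\equiv r_0\pmod 2$, it remains
to show that $p(V)\equiv r_2\pmod 2$.

Let $w\in H_2(V;\Z_2)$ be Poincar\'e dual to $w_2(\xi_V)\in H^2(V,N;\Z_2)$. The
class $p_1(\xi_V)=-c_2(\xi_V\otimes\C)$ reduces modulo $2$ to
$w_4(\xi_V\oplus\xi_V)=w_2(\xi_V)^2$, so $p(V)\equiv w\cdot w$. Moreover
$$
w\cdot x=\langle w_2(TV),x\rangle=x\cdot x\qquad\text{for all }x\in H_2(V;\Z_2).
$$
(The second equality is Wu's formula: represent $x$ by an embedded oriented
surface, and split $TV$ along it into tangent and normal bundles.) Now split
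off vectors of square $1$ from $H_2(V;\Z_2)$ for as long as possible. This
gives orthonormal vectors $e_1,\dots,e_k$ whose orthogonal complement is
alternating. An alternating form has even rank, so $r_2\equiv k$. Since
$w\cdot e_i=1$, we have $w=e_1+\dots+e_k+w'$ with $w'$ in the complement, and so
$w\cdot w\equiv k$ as well.
\end{proof}

We can now prove Ruberman's theorem. In his terminology, it states that the
group of a closed orientable $3$-manifold satisfies the $\CS$ condition.

\begin{theorem}\label{main}
Let $M$ be a closed connected orientable $3$-manifold, and let
$\varphi:\pi_1(M)\to G$ be a surjection onto a finite group. If $H$ and $K$ are
almost-conjugate in $G$, then $S(\varphi^{-1}(H))=S(\varphi^{-1}(K))$.
\end{theorem}
\begin{proof}
Orient and frame $M$, and lift these choices to all of its covers. Let
$\widetilde M$ be the regular $G$-cover defined by $\varphi$. For a subgroup
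$L$ of $G$, the manifold $M_L=\widetilde M/L$ has fundamental group
$\varphi^{-1}(L)$. By Lemma~\ref{parity}, it is enough to prove that
$h(M_H)=h(M_K)$.

By (d), some number $n>0$ of copies of the classifying map $M\to BG$ bounds.
Passing to $G$-covers, we get a compact oriented $4$-manifold $W$ with a free
orientation-preserving $G$-action, whose boundary consists of $n$ copies of the
$G$-manifold $\widetilde M$. The boundary of $W/L$ is then $n$ copies of $M_L$,
so by~\eqref{mult}
\begin{equation}\label{defect}
n\,h(M_L)=\frac{p(W)}{|L|}-3\sigma(W/L).
\end{equation}

Choose a $G$-invariant inner product on $E=H^2(W,\partial W;\R)$. The cup
product form is represented by a symmetric operator which commutes with $G$.
Grouping its eigenspaces by sign gives a $G$-invariant splitting
$E=E_+\oplus E_-\oplus E_0$. By transfer, pullback identifies
$H^2(W/L,\partial W/L;\R)$ with the fixed subspace
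$E^L=E_+^L\oplus E_-^L\oplus E_0^L$, and it multiplies the form by $|L|$.
Therefore, if $\chi_\pm$ is the character of $E_\pm$,
\begin{equation}\label{average}
\sigma(W/L)=\dim E_+^L-\dim E_-^L
=\frac1{|L|}\sum_{g\in L}\bigl(\chi_+(g)-\chi_-(g)\bigr).
\end{equation}
By Definition~\ref{almost}, every class function has the same sum over $H$ as
over $K$, and in particular $|H|=|K|$. Equations~\eqref{defect}
and~\eqref{average} now give $h(M_H)=h(M_K)$.
\end{proof}

The companion result of~\cite{ruberman}, on free actions, follows much as it
does there.
\begin{theorem}\label{homology}
If a finite group $G$ acts freely on a $\Z_2$ homology $3$-sphere $\Sigma$, then
$S$ takes the same value on any two almost-conjugate subgroups of $G$.
\end{theorem}
\begin{proof}
The manifold $\Sigma$ is orientable, and $H_1(\Sigma)$ is finite of odd order.
An orientation-reversing homeomorphism of $\Sigma$ has Lefschetz number $2$, and
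so has a fixed point. Thus $\Sigma/G$ is orientable, and Theorem~\ref{main}
gives $S(\Sigma/H)=S(\Sigma/K)$ for almost-conjugate $H$ and $K$. For any
subgroup $L$, the exact sequence
$$
H_1(\Sigma)\to H_1(\Sigma/L)\to H_1(L)\to 0
$$
shows that $H_1(\Sigma/L)$ and $H_1(L)$ have the same $2$-primary part, so
$S(\Sigma/L)=S(L)$.
\end{proof}

\section{An example}
The conclusion of Theorem~\ref{main} makes sense for a non-orientable manifold,
and one might suspect that the orientation is needed only in order to speak of
signatures. In fact the theorem fails without it.

\begin{example}
Let $G=\GL_3(\Z_2)$, let $H$ be the stabilizer of a nonzero vector, and let $K$
be the stabilizer of a nonzero linear form. These are almost-conjugate, because
a matrix and its transpose fix equally many vectors. Let $M$ be the connected
sum of $\R P^2\times S^1$ with several copies of $S^1\times S^2$, so that
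$\pi_1(M)=A*F$, where $A=\Z_2\times\Z$ and $F$ is free. Take enough copies that
$\varphi$ can be defined to map $F$ onto $G$. To define $\varphi$ on $A$, fix a
nonzero form $f$ and a basis $u,u'$ of its kernel. Send the involution $t\in A$
to $v\mapsto v+f(v)u$, and the generator of $\Z$ to $v\mapsto v+f(v)u'$.

By the Kurosh subgroup theorem, $\varphi^{-1}(L)$ is the free product of a free
group and the stabilizers in $A$ of points of $G/L$, one for each $A$-orbit.
Such a stabilizer has torsion subgroup $\Z_2$ if it contains $t$, and is
torsion-free otherwise. So $S(\varphi^{-1}(L))$ is the parity of the number of
$A$-orbits in the fixed set of $t$. The nonzero vectors fixed by $t$ are the
three in $\ker f$, and each is an orbit. The nonzero forms fixed by $t$ are the
three which vanish on $u$; of these, $A$ fixes $f$ and interchanges the other
two. Hence $S(\varphi^{-1}(H))=1$ and $S(\varphi^{-1}(K))=0$.
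\end{example}

\begin{remarks}
Definition~\ref{almost} is the standard definition of almost-conjugacy, and is
the hypothesis of Sunada's theorem. The preprint of~\cite{ruberman} lists
alongside it the condition that each element of $H$ be conjugate into $K$. That
condition has to be read as counting multiplicities, since otherwise
$M=\R P^3$, $H=1$, $K=G=\Z_2$ would be a counterexample. Finally,
Theorem~\ref{main} holds equally for finite-index subgroups $H$ and $K$ of an
infinite group $G$ with $\C[G/H]\cong\C[G/K]$, as one sees on dividing $G$ by a
normal subgroup of finite index contained in $H\cap K$.
\end{remarks}

\end{document}
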